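# Birth and evaporation of clumpons with variable mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Holm–Putkaradze aggregation model reduces to the dynamics of δ-function clumps ("clumpons") when its diffusivity $D$ vanishes. We derive the reduced dynamics on the line for small $D>0$. For positive variable mobility, every compactly supported initial state becomes one exact clumpon with a bounded halo. The weight of the clumpon obeys a closed Abel integral equation. Its lifetime is an explicit constant times $D^{-1-2\gamma}$, where $\gamma>1$ is the ratio of the range of the potential to that of the filter. For every $D>0$, all solutions finally spread like a Gaussian.

**Keywords:** aggregation, singular solutions, nonlocal diffusion, metastability, Volterra equations

Holm and Putkaradze [1,2] describe particles of finite size by letting both mobility and diffusion act through an averaged density. For $D=0$ they showed that clumpons of constant weight form an invariant family. For $D>0$ they observed numerically that clumpons emerge and merge into one. They argued that all solutions end as clumpons, but also remarked that diffusion makes the weights decay roughly exponentially. This leaves open what a clumpon does when $D>0$.

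The rigorous results known to us concern neighboring equations. For $D=0$ and constant mobility, compactly supported solutions blow up and collapse to a point in finite time [3]. Small ordinary diffusion permits concentration on a bounded time interval [4], although the large-time behavior is Gaussian [5]. Slow mass exchange between diffuse spikes has been studied by formal asymptotics [6]. Filtered diffusion is known to allow subshocks in a radiating gas [7], and non-Gaussian noise is known to alter the Arrhenius law for one particle in a fixed well [8]. Here the particles create the well, which can move and becomes shallower as they leave. No free energy is available.

**Aim of the paper.** We study, on $\mathbb R$ and with the attractive sign,

$$\rho_t+(\rho u)_x=D\bar\rho_{xx},\qquad u=\mu(\bar\rho)V,\quad V=G'*\rho,\quad \bar\rho=H*\rho. \tag{1}$$

The kernels are $G=e^{-|x|}$ and $H=\frac\gamma2e^{-\gamma|x|}$, with the convention $G'(0)=0$. The mass is $M>0$, and $\mu\in C^2[0,\gamma M/2]$. With $\nu=\gamma^2D$, the diffusion term equals $\mathcal L\rho=\nu(H*\rho-\rho)$.

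A *solution* is a weakly continuous curve of nonnegative measures of mass $M$ such that, for test functions $\psi$,

$$\frac{d}{dt}\int\psi\,d\rho=\int(\psi_t+u\psi_x+\mathcal L\psi)\,d\rho. \tag{2}$$

Global solutions exist by the usual approximation with smooth odd kernels in place of $G'$. Bounded speeds give compactness. With $\Theta=\mu(\bar\rho)\psi_x$, the nonlinear term is $\frac12\iint[\Theta(x)-\Theta(y)]G'(x-y)\,d\rho\,d\rho$, whose integrand is continuous and passes to the limit. Our results hold for every solution.

The reduced equation is

$$W(s)=1-\frac1{\sqrt\pi}\int_0^s\frac{W(s')^{1-\gamma}}{\sqrt{s-s'}}\,ds'. \tag{3}$$

For $\gamma>1$, Picard iteration gives a unique maximal positive solution. It decreases strictly, because a forward time translate solves the same order-preserving equation with smaller forcing. Since $W\le1-2\sqrt{s/\pi}$, it reaches zero at some $s_*\le\pi/4$. Put $\mu_0=\mu(0)$, $\beta=\gamma-1$, $\sigma=\min(\beta,\frac12)$, and

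$$T=\frac1D\left(\frac{\Gamma(2\gamma)}{\Gamma(\gamma+1)}\right)^2\left(\frac{\mu_0M}{\gamma^2D}\right)^{2\gamma},\qquad \kappa=\frac{\Gamma(\gamma+1)}{2\Gamma(2\gamma)\mu_0^\gamma},\qquad \ell=\nu^{-\gamma},\qquad\omega=\frac D{\ell^2}.$$

**Theorem 1.** *Let $\gamma>1$ and $\mu>0$. Let $\rho(0)$ be supported in an interval of length $L$, put $t_0=e^L/(M\min\mu)$, and fix $0<S<s_*$. For small $D$ and all $t_0\le t\le ST$,*

$$\rho(t)=m(t)\,\delta_{q(t)}+r(t),\qquad 0\le r\le CD^{1/2},$$

$$\big|m(t)-MW(t/T)\big|+\ell^{-1}|q(t)-q(t_0)|\le CD^{\sigma/48}.$$

*As $D\to0$ with $\tau=\omega t$ fixed in this range, $\ell\,r(t,q+\ell y)$ converges weakly to the solution of $n_\tau=n_{yy}$ on $y\ne0$ with zero initial data and $n(\tau,0)=\kappa\,(MW(t/T))^{1-\gamma}$.*

In particular, the weight first falls to $\vartheta M$, $0<\vartheta<1$, at a time asymptotic to $W^{-1}(\vartheta)T$. In this sense the lifetime is $s_*T$.

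**Theorem 2.** *For any $D>0$, $\gamma>0$ and $\mu$ of any sign, every solution satisfies $\|\bar\rho(t)\|_\infty\le Ct^{-1/2}$, with $C=C(D,\gamma,\mu,M)$. In the variable $x/\sqrt t$, the measure $\rho(t)/M$ converges weakly to the centered Gaussian of variance $2D$.*

In the proof of Theorem 1, the constants $c,C>0$ are independent of $D$.

**Emergence of a clumpon.** Since $V_x=G*\rho-2\rho$ and $|\bar\rho_x|\le\gamma\bar\rho$,

$$-C-C\rho\le u_x\le C. \tag{4}$$

A bounded field with $u_x\le C$ has a unique forward Filippov flow $X_{s,t}$, which is the locally uniform limit of the flows $X^n_{s,t}$ of its mollifications $u_n$ [9]. The maps $X_{s,t}$ are continuous, nondecreasing and onto.

Our $u$ is everywhere the mean of its one-sided limits, so an even mollifier gives $u_n\to u$ at every point. Testing (2) with $e^{\nu s}\varphi(X^n_{s,t}(x))$ and using dominated convergence gives

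$$\rho(t)=e^{-\nu t}X_{0,t\,\#}\rho(0)+\nu\int_0^te^{-\nu(t-s)}X_{s,t\,\#}\bar\rho(s)\,ds. \tag{5}$$

The function $F(t,x)=\rho(t,(-\infty,x])$ is locally BV and solves $F_t+uF_x=\mathcal LF$. Restricting this equation to a trajectory $X$ gives $(u-\dot X)\rho(\{X\})=0$ for almost every $t$. Away from atoms $u$ is continuous. Hence $\dot X=u(t,X)$ almost everywhere.

**Lemma 1.** *At time $t_0$ we have $\rho=m\delta_q+r$, with $m\ge Me^{-\nu t_0}$ and $r+|r_x|\le C\nu e^{-\beta|x-q|}$ for $x\neq q$. Afterwards $q$ follows the flow, and a bound on $r$ at one time keeps $r$ bounded for a further time depending only on that bound. While bounded, $r$ is Lipschitz on each side of $q$.*

*Proof.* As in [3], we follow the trajectories $q_\pm$ starting from the ends of the initial interval. By (5), $[q_-,q_+]$ carries mass at least $Me^{-\nu t}$. While $l=q_+-q_->0$, each point of this interval attracts at least one end, so

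$$\dot l\le-(\min\mu)Me^{-\nu t-l}+C\nu t.$$

Thus $(e^l)^{\textstyle\cdot}\le-M\min\mu+O(\nu)$, and the ends merge before $t_0$.

Let $I$ be a compact interval of positive length outside $[q_-(t),q_+(t)]$. Put $I_s=X_{s,t}^{-1}(I)$ and $\Delta=\rho(s,I_s)$. By (5) and (4),

$$\dot\Delta=\nu\int_{I_s}\bar\rho-\nu\Delta,\qquad \frac d{ds}|I_s|\ge-C|I_s|-C\Delta.$$

The mean density $\lambda=\Delta/|I_s|$ therefore obeys

$$\dot\lambda\le\nu\max_{I_s}\bar\rho+C\lambda+C\lambda^2,\qquad\lambda(0)=0.$$

This proves the continuation statement. Testing (2) with truncations of $e^{\beta|x|}$ gives $\bar\rho\le Ce^{-\beta|x|}$ on $[0,t_0]$. Hence the exterior density $r$ is at most $C\nu e^{-\beta|x|}$ there.

While $r$ is bounded, $u$ is Lipschitz in each exterior region, and $u_x+2\mu r$ is Lipschitz too. Along characteristics, $\dot r=-u_xr+\nu(\bar\rho-r)$ is thus a Riccati equation with Lipschitz coefficients and zero initial data. So $r$ is Lipschitz, and

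$$\frac{d}{dt}r_x=-(2u_x+\nu)r_x-ru_{xx}+\nu\bar\rho_x,\qquad u_{xx}=-2\mu r_x+O(|V|+|V_x|). \tag{6}$$

Gronwall's inequality bounds $r_x$ at $t_0$. ∎

**Bounds on the halo.** From now on $x$ is measured from $q(t)$, and $U=u-\dot q$. With $v=G'*r$,

$$U=-m\mu e^{-x}+\mu v-\dot q\quad(x>0),\qquad \dot q=(\mu v)(0).$$

Here $\mu$ stands for $\mu(\bar\rho)$. Statements for $x<0$ follow by reflection. Since $U(0\pm)=\mp m\mu$, characteristics enter the clumpon and never leave it.

Let $A=\nu^{-\delta}$, where $0<\delta<\sigma/6$ will be chosen in terms of $\gamma$. We write $a\lesssim b$ if $a\le CA^jb$ with $j$ depending only on $\gamma$. Define

$$e^{-R_0}=A^2\nu,\quad\hat x=\min(|x|,R_0),\quad b=\nu\exp(\Lambda e^{-\hat x}-\beta\hat x),\quad k=\nu+e^{-|x|},$$

with $\Lambda$ a large constant. Put $b_\infty=b(R_0)$, $f=r/b$, and $\eta=A^2\nu^\sigma$, which tends to zero.

We work on an interval $[t_0,t_1]$, $t_1\le ST$, on which

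$$m\ge m_*=\tfrac12MW(S),\qquad f\le A. \tag{7}$$

We have $b(y)\le Ce^{\beta|x-y|}b(x)$ and $b\le CA\nu k^\sigma$. Also $G*k^\sigma\le Ck^\sigma$ and $\nu k^\sigma\le\nu^\sigma k$. Therefore

$$H*b\le Cb,\qquad Ab+H*r+G*r+|v|+|v_x|\le C\eta k,\qquad|\dot q|\le CA\nu. \tag{8}$$

**Lemma 2.** *Under (7), $f\le CA^{1/2}$ and $|r_x|\le CAb$.*

*Proof. Step 1: the weight.* Since $|\mu_x/\mu|\le C\bar\rho$, we can fix $\Lambda$ so that $2|\mu_x/\mu|\le\Lambda e^{-|x|}+o(1)$. For $x>0$ and $j=0,1$, the clumpon's contribution to $(Ub)_x/b+jU_x$ is

$$m\mu e^{-x}\big[(1+j)(1-\mu_x/\mu)-b'/b\big]\ge ce^{-x}.$$

Also $|\dot q\,b'/b|\le CA^{-1}e^{-x}$, because $b'=0$ beyond $R_0$. By (8),

$$(Ub)_x/b+jU_x+\nu\ge ck\qquad(j=0,1). \tag{9}$$

Far from the clumpon we need a sharper estimate. With $w=b_\infty H*f$, we claim that

$$(Ub)_x\ge ce^{-|x|}b+b_\infty^2\big(\mu(w)\,G'*f\big)_x. \tag{10}$$

For $|x|<R_0$, both $(\mu vb)_x$ and the last term are $O(\eta e^{-|x|}b)$. For $|x|>R_0$, note that $r_1=r-b_\infty f$ is supported in $[-R_0,R_0]$ and $0\le r_1\le r$. Applying (8) at $\pm R_0$ shows that $G'*r_1$ and its derivative are $O(\eta e^{-|x|})$. Likewise $\bar\rho-w$ and its derivative are $O(e^{-|x|})$. This proves (10).

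The function $b-b_\infty$ is also supported in $[-R_0,R_0]$. Together with $H*b\le Cb$, this gives

$$\nu(H*b-b)\le CA^{-2}e^{-|x|}b. \tag{11}$$

*Step 2: an integral bound.* We use a relative entropy in the manner of [10]. Let $p=6\gamma/\delta$, $\phi=f^{p/2}$, and

$$Y=\int f^pb,\qquad\mathcal E=\iint H(x-y)\big(\phi(x)-\phi(y)\big)^2.$$

Convexity of $f\mapsto f^{p/2}$ gives

$$pf(x)^{p-1}f(y)\le f(y)^p+(p-1)f(x)^p-(\phi(x)-\phi(y))^2.$$

We use this in the diffusion term, use $b\ge b_\infty$, and discard the outflow at $x=0$. The result is

$$\dot Y\le-(p-1)\int f^p\big[(Ub)_x-\nu(H*b-b)\big]+p\nu m\int Hf^{p-1}-\nu b_\infty\mathcal E. \tag{12}$$

The self-attraction of the halo is controlled by

$$\Big|\int f^p\big(\mu(w)\,G'*f\big)_x\Big|\le CA\,\mathcal E. \tag{13}$$

To prove (13), put $\Delta_{xy}=|\phi(x)-\phi(y)|$, so that $\phi(x)|f(x)-f(y)|\le A\Delta_{xy}$. By Plancherel's theorem, replacing $H$ in $\mathcal E$ by $G$ or $G*H$ gives at most $C\mathcal E$.

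Since $G'$ and $H'$ have mean zero, the term $\int\phi^2\mu'(w)w_x\,G'*f$ is bounded by $Cb_\infty A^2\mathcal E$. With $g=\mu(w)\phi^2$, the remaining term is

$$\int g\,(G*f-2f)=-\tfrac12\iint G(x-y)\big(g(x)-g(y)\big)\big(f(x)-f(y)\big).$$

Here

$$|g(x)-g(y)|\le C(\phi(x)+\phi(y))\Delta_{xy}+C\phi(x)\,b_\infty A\int\big[H(x-z)+H(y-z)\big]\Delta_{xz}\,dz.$$

The two parts contribute at most $CA\mathcal E$ and $Cb_\infty A^2\mathcal E$. This proves (13).

Now insert (10), (11) and (13) into (12). Since $\nu H\le Ce^{-|x|}b$ and $Ab_\infty\le C\eta\nu$,

$$\dot Y\le\int e^{-|x|}b\,(Cf^{p-1}-cf^p)\le C\nu.$$

Lemma 1 gives $Y(t_0)\le C$, and $t_1\le C\nu^{-1-2\gamma}$. Hence $\|f\|_p^p\le Y/b_\infty\le C\nu^{-3\gamma}$, that is, $\|f\|_p\le CA^{1/2}$.

*Step 3: pointwise bounds.* Hölder's inequality gives $H*r\le Cb\,G*f\le CA^{1/2}b$. Along characteristics, (9) then yields

$$\dot f=-\big[(Ub)_x/b+\nu\big]f+\nu\bar\rho/b\le k\,(CA^{1/2}-cf). \tag{14}$$

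So $f\le CA^{1/2}$. Similarly, (6) and (9) with $j=1$ show that $g=|r_x|/b$ obeys $\dot g\le k(CA-cg)$. ∎

**Dynamics of the clumpon.** With variable mobility the center of mass is not conserved. We must therefore rule out a clumpon that travels and sweeps up its own halo.

**Lemma 3.** *Under (7), $\int_{t_0}^{t_1}|\dot q|\,dt\lesssim\ell\,\nu^{\sigma/6}$.*

*Proof.* Put $\check r(x)=r(-x)$, $\check U(x)=-U(-x)$ and $d=r-\check r$. For $x>0$,

$$d_t+(Ud)_x=\nu(H*d-d)-\big((U-\check U)\check r\big)_x. \tag{15}$$

Let $\theta=1-\delta$, and define

$$B=\exp(\Lambda e^{-\hat x}+\theta\hat x)\,(1+|x|-\hat x)^{1/2},\qquad N(t)=\sup|d|/B.$$

Then $B\ge1$ and $G*B+H*B\le CB$. Since $\dot q=\frac12\mu\,G'*d(0)$, we have $|\dot q|\le CN$. Moreover

$$U-\check U=\big[\mu(\bar\rho)-\mu(\bar\rho-H*d)\big]V+\mu(\bar\rho-H*d)\,G'*d-2\dot q.$$

This function and its derivative are $O(NB)$. By Lemma 2 and (8), the last term of (15) is $O(\eta kNB)$.

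For $x=R_0+y$ with $y>0$,

$$H*B-B\le\big(Ce^{-y}-c(1+y)^{-2}\big)B.$$

Indeed, displacements shorter than $y$ see only the strictly concave part of $B$, and longer ones contribute at most $Ce^{-y}B$. For $x\le R_0$ we use $H*B\le CB$. Thus, for all $x>0$,

$$\nu(H*B-B)/B\le CA^{-2}e^{-x}-c\nu(1+x)^{-2}.$$

The Lipschitz function $|d|/B$ attains its maximum at some $x\ge0$. At that point $|\dot q|\le CN\le CAb(x)\le C\eta k(x)$. As in Step 1, now using $\theta<1$, we get $(UB)_x/B\ge ce^{-x}-C\eta k$ there. Following the characteristic backward from the maximum gives, for almost every $t$,

$$\dot N\le-\big[c\nu(1+x)^{-2}-C\eta\nu\big]N.$$

If $x\le\nu^{-\sigma/3}$, then $\dot N\le-c\nu^{4/3}N$, because $\eta\ll\nu^{2\sigma/3}$. Otherwise,

$$N\le Ab_\infty/B(\nu^{-\sigma/3})\lesssim\nu^{1+\gamma+\sigma/6}.$$

Hence $|\dot q|\lesssim\nu^{1+\gamma+\sigma/6}$ for $t\ge\nu^{-2}$, and we integrate this up to $t_1\le C\nu^{-1-2\gamma}$. By (8), earlier times contribute at most $CA/\nu=CA\ell\nu^\beta$. ∎

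**Competing ranges of $H$ and $G$.** Attraction balances diffusion at the distance $\log(\mu_0m/\nu)$, and the transition layer there can be solved exactly. With $z=e^\xi$, define $h$ by $h(-\infty)=0$ and

$$h'(\xi)=\frac1{\Gamma(\gamma+1)}\int_0^ze^{-s}s^\gamma(1-s/z)^{\gamma-1}ds.$$

Direct inspection gives $0<h'<1$ and

$$h'=\frac{\Gamma(\gamma)}{\Gamma(2\gamma+1)}z^{\gamma+1}(1+O(z)),\qquad1-h'\le\frac Cz,\qquad0\le h''\le C\min(z^{\gamma+1},z^{-1}). \tag{16}$$

Its key property is

$$H*h-h=e^{-\xi}h'. \tag{17}$$

To see this, let $\Pi(\xi)=\Gamma(\gamma)^{-1}\int_0^ze^{-s}s^{\gamma-1}(1-s/z)^\gamma ds$. This is a multiple of $z^\gamma\,{}_1F_1(\gamma;2\gamma+1;-z)$, and Kummer's equation becomes $\Pi''+e^\xi\Pi'=\gamma^2\Pi$. Hence $h'=e^\xi\Pi'/\gamma^2=\Pi-\Pi''/\gamma^2$, so $H*h'=\Pi$. Integrating $H*h'-h'=\Pi''/\gamma^2$ gives (17).

Let $\varphi(\tau,y)$ be a bounded solution of $\varphi_\tau+\varphi_{yy}=0$ on $0\le\tau\le\tau_1=\omega t_1$, odd in $y$. Let $\|\varphi\|$ be a bound, uniform in $\tau$, for its first three $y$-derivatives and for $\|\varphi_{yy}\|_{L^1}$. Set $m=M$ before $t_0$.

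**Lemma 4.** *Under (7),*

$$\Big|\int_0^\infty\varphi(\tau_1,x/\ell)\,r(t_1,x)\,dx-\kappa\int_0^{\tau_1}m^{1-\gamma}\varphi_y(\tau,0)\,d\tau\Big|\lesssim\|\varphi\|\,\nu^{\sigma/6}.$$

*Proof.* Normalize $\|\varphi\|=1$.

*Step 1: smoothing the weight.* We have $rv=P_x$, where

$$P(x)=\int_{-\infty}^xe^{y-x}r\,dy\int_x^\infty e^{x-y}r\,dy\ \lesssim\ \nu^\sigma kb. \tag{18}$$

The bound holds because the factor facing away from the origin is at most $Ab(x)$, and the other is at most $G*r$.

Let $\tilde m=\int\chi\,d\rho$, where $\chi$ is a smooth cutoff at scale $\nu^{-1/2}$. Since $r\lesssim\nu e^{-\beta|x|}+\nu^\gamma$, we have $|\tilde m-m|\lesssim\nu^{1/2}$. On the support of $\chi'$, the clumpon's field is exponentially small and $\bar\rho\lesssim\nu^\gamma$. In the identity $\dot{\tilde m}=\int U\chi'r+D\int\chi''\bar\rho$, we integrate $\mu\chi'P_x$ by parts and obtain

$$|\dot{\tilde m}|\lesssim\nu^{\gamma+3/2}+|\dot q|.$$

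Put $R=\log(\mu_0\tilde m/\nu)$. By Lemma 3,

$$\ell^{-1}\int_{t_0}^{t_1}\big(|\dot R|+|\dot q|\big)dt\lesssim\nu^{\sigma/6}. \tag{19}$$

*Step 2: the test function.* Take $\psi=\varphi(\omega t,h(x-R)/\ell)$, and write $\xi=x-R$, so that $z\asymp\nu e^x$. By (16) and $\gamma>1$,

$$\int H(s)\big(h(\xi+s)-h(\xi)\big)^2ds=2\gamma^{-2}+O(\min(1,1/z)).$$

Oddness gives $|\varphi_{yy}|\le h/\ell$, and $h\min(1,1/z)$ is bounded. Taylor's formula and (17) therefore yield, uniformly in $x$,

$$\mathcal L\psi=\mu_0\tilde me^{-x}\psi_x+\omega\varphi_{yy}+O(\omega/\ell).$$

The second term cancels $\omega\varphi_\tau$, so (2) becomes

$$\frac d{dt}\int\psi\,d\rho=m\mu_0\tilde m\,\psi_x(0)+\int\big(u+\mu_0\tilde me^{-x}\big)\psi_xr\,dx+O\Big(\frac{\omega+|\dot R|+|\dot q|}\ell\Big). \tag{20}$$

By (16), the first term on the right is $\omega\kappa m^{1-\gamma}\varphi_y(\omega t,0)$, up to an error $\lesssim\omega\nu^{1/2}$.

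*Step 3: the halo integral.* Note that $\omega\asymp\nu^{1+\gamma}/\ell$ and $kb\lesssim\nu k^\gamma\le C\nu^{1+\gamma}(1+z^{-\gamma})$. Thus (16) gives

$$h'kb\lesssim\nu^{1+\gamma}\min(1,z),\qquad h''kb\lesssim\nu^{1+\gamma}\min(z,1/z).$$

Write $u=\mu mG'+\mu v$. The integral in (20) has three parts.

- On $x<0$, the terms without $v$ are bounded by $Ce^{-x}|\psi_x|r\lesssim\omega\nu e^{\gamma x}$.

- On $x>0$, they equal $(\mu_0\tilde m-\mu m)e^{-x}\psi_xr$. Here $|\mu_0\tilde m-\mu m|\lesssim\nu^{1/2}+e^{-\gamma x}$ and $e^{-x}\le Ck\min(1,1/z)$. Their integral is
$$\lesssim\omega\int_0^\infty(\nu^{1/2}+e^{-\gamma x})\min(z,1/z)\,dx\le C\omega\nu^{1/2}.$$

- The term with $v$ equals $-\int(\mu\psi_x)_xP$. By (18), its size is
$$\lesssim\frac{\nu^\sigma}\ell\int\Big(h''+\bar\rho h'+\frac{|\varphi_{yy}|h'^2}\ell\Big)kb\,dx\lesssim\omega\nu^\sigma.$$

Now integrate (20) in time, using (19) and $\omega t_1\le C$. Since $|h(x-R)-x_+|\le C\log(1/\nu)$, we may replace $\psi$ by $\varphi(\omega t,x_+/\ell)$ at both endpoints. The contribution at $t_0$ is $O(\nu)$ by Lemma 1. ∎

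The clumpon thus imposes the density $\kappa\nu^\gamma m^{1-\gamma}$ on its surroundings. This plays the role of the size-dependent saturation density of a droplet in Lifshitz–Slyozov theory [11].

**Rate of evaporation.** We now prove Theorem 1. In Lemma 4 take

$$\varphi=\operatorname{erf}\frac y{2\sqrt{\tau_1-\tau+\epsilon^2}},\qquad\epsilon=\nu^{\sigma/24}.$$

Then $\|\varphi\|\le C\epsilon^{-3}$ and $\int_0^\infty(1-\varphi(\tau_1,x/\ell))\,r\,dx\lesssim\epsilon$. Removing $\epsilon$ from the kernel $\varphi_y(\tau,0)$ costs $O(\epsilon)$. We add the reflected estimate and use $\int r=M-m$ to get

$$\Big|M-m(t_1)-\frac{2\kappa}{\sqrt\pi}\int_0^{\tau_1}\frac{m^{1-\gamma}\,d\tau}{\sqrt{\tau_1-\tau}}\Big|\lesssim\nu^{\sigma/24}.$$

Choose $\delta$ so small that the right side is at most $C\nu^{\sigma/48}$. In the variables $m/M$ and $s=t/T$, this is (3) with a small error, valid at every time up to $t_1$. The nonlinearity is Lipschitz for $m\ge m_*$. Gronwall's inequality for the Abel kernel then gives $|m-MW|\le C\nu^{\sigma/48}$.

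This estimate and Lemma 2 improve both inequalities in (7) strictly. By Lemma 1, $r$ stays bounded slightly beyond $t_1$. On that extension $m$ is continuous, and the identity in (14) prevents $\sup f$ from jumping upward. Since (7) holds strictly at $t_0$, it holds up to $ST$.

The bounds on $r$ and $q$ follow from (7) and Lemma 3. For the halo profile, let $\varphi(\tau_1)$ in Lemma 4 be the odd extension of any function in $C_c^\infty(0,\infty)$. The limiting identity is the dual formulation of the stated heat problem. The total masses converge as well, by (3). ∎

**The final state.** We now prove Theorem 2, and constants may depend on $D$. We adapt the exponential substitution used for parabolic equations with quadratic gradient growth [12]. Put $\zeta=\frac32(1+|x|)^{-4}$ and $Z_t=e^{t\mathcal L}\zeta$.

**Lemma 5.** *For a sufficiently large constant $K$ and all $t,t'\ge0$,*

$$\zeta*e^{\pm KF(t+t')}\le Z_{t'}*e^{\pm KF(t)}. \tag{21}$$

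*Proof.* Let $\Psi(s)=e^{\pm Ks}$. The chain rule for BV functions [13] gives

$$(\partial_t-\mathcal L)\Psi(F)=-u\,\partial_x\Psi(F)-\nu\int H(x-y)\iint\Psi''(s)\,ds\,ds'\,dy.$$

The inner integral runs over $s,s'$ between $F(x)$ and $F(y)$, with $s$ the nearer to $F(x)$. We integrate against any translate $\zeta_0$ of $\zeta$.

Let $X(s)$, $0<s<M$, be the quantile function of $\rho$. Write $X'=X(s')$ and $a(s)^2=\zeta_0(X(s))\Psi(s)$, and put

$$J_R=\iint_{|X-X'|\le R}a(s)^2\,ds\,ds'.$$

Restricting $x$ and $y$ to unit intervals just outside the segment from $X$ to $X'$ shows that the dissipation is at least $c_RK^2J_R$, for each $R\ge1$. The transport term is at most $CK\iint G(X-X')a(s)^2$.

Use $G\le1_{|x|\le R}+G_R$, where $G_R=\min(G,e^{-R})$. The function $G_R(X-X')$ does not increase as $s'$ moves away from $s$. So, for $KM\ge1$, restricting its integral to $|s-s'|\le1/K$ loses at most a factor $KM$. On that set $a(s)\le2(1+|X-X'|)^2a(s')$.

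Divide the line into unit cells. The discrete Young inequality and $2a(s)a(s')\le a(s)^2+a(s')^2$ give

$$\iint G_R(X-X')\,a(s)^2\le2KM\epsilon_RJ_1,\qquad\epsilon_R=\sum_{j\in\mathbb Z}\sup_{|x-j|\le1}(1+|x|)^2G_R(x).$$

The transport term is therefore at most $CKJ_R+CK^2\epsilon_RJ_1$, and $\epsilon_R\to0$ as $R\to\infty$. Choosing first $R$ and then $K$ makes it smaller than the dissipation. Hence $(\partial_t-\mathcal L)(\zeta*\Psi(F))\le0$, and positivity of $e^{t\mathcal L}$ gives (21). ∎

*Proof of Theorem 2.* Let $Q(t,l)=\sup_x\rho(t,[x,x+l])$. Let $\Omega(N)$ be its supremum over all solutions, all $l\ge1$ and all $t\ge N^2l^2$. As $N\to\infty$, $\Omega(N)$ decreases to a limit $\Omega_\infty$.

We first show that $\Omega_\infty=0$. Choose solutions and, after translation, intervals $[0,l]$ whose masses at time $t$ tend to $\Omega_\infty$, with $t/l^2\to\infty$. By enlarging the intervals we may assume $l\to\infty$. Multiply the two inequalities (21), taken at $2l$ and $-l$ respectively:

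$$e^{K\Omega_\infty}-o(1)\le\mathbb E\exp K\big[F(t-l^2,2l+\xi)-F(t-l^2,-l+\xi')\big].$$

Here $\xi,\xi'$ are independent with density $Z_{l^2}$, so $\xi/l$ and $\xi'/l$ are asymptotically Gaussian. The bracket is at most $\Omega_\infty+o(1)$ with probability tending to one. It is nonpositive with probability at least some $c>0$. Thus $e^{K\Omega_\infty}\le c+(1-c)e^{K\Omega_\infty}$, which forces $\Omega_\infty=0$.

Next, $Z_t$ is even and unimodal, with variance $O(1+t)$. Fourier inversion gives $\|Z_t'\|_1=2Z_t(0)\le Ct^{-1/2}$. Jensen's inequality and (21) bound the following difference by a multiple of the variance of $F(t,x-\xi)$, so for $l\ge1$,

$$\big\|\zeta*F(t+l^2)-Z_{l^2}*F(t)\big\|_\infty\le CQ(t,l)^2. \tag{22}$$

Also $Z_{l^2}*\rho(t)\le CQ(t,l)/l$. Applying both bounds at scale $nl$ gives, for $n,N\ge1$,

$$\Omega(2nN)\le C\Omega(N)/n+C\Omega(N)^2.$$

Since $\Omega\to0$, iteration with a fixed large $n$ yields $\Omega(N)\le CN^{-3/4}$.

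For $t\ge4$ and $s_j=2^j\le t/2$, put $E_j=Z_{s_j}*\zeta*\rho(t-s_j)$. By (22),

$$|E_j-E_{j+1}|=\big|Z_{s_j}'*\big[\zeta*F(t-s_j)-Z_{s_j}*F(t-2s_j)\big]\big|\le Cs_j^{-1/2}(s_j/t)^{3/4}.$$

These differences sum to $O(t^{-1/2})$, and the last $E_j$ is also $O(t^{-1/2})$. Since $H\le CZ_1*\zeta$, the bound on $E_0$ gives the decay of $\bar\rho$.

Finally, symmetrization gives

$$\Big|\int e^{-i\xi x}u\,d\rho\Big|\le C\big(|\xi|+\|\bar\rho\|_\infty\big)\|\bar\rho\|_\infty.$$

At frequencies $\xi=O(t^{-1/2})$, transport therefore changes the Fourier transform of $\rho(t)$ by $O(t^{-1/2}\log t)$. The Gaussian limit follows from that of $e^{t\mathcal L}$. ∎

**Conclusion and Open Problems.** On the line, with $\gamma>1$ and small $D$, a single clumpon does emerge from arbitrary compactly supported data. Its weight is neither constant nor exponentially decaying. Mass leaves it at the relative rate $\gamma^2D$, but nearly all of that mass returns. The lifetime is longer than $1/D$ by a factor of order $D^{-2\gamma}$, and the weight obeys the equation with memory (3). At leading order the mobility enters only through $\mu(0)$. By Theorem 2, no solution on the line ends as a set of clumpons when $D>0$.

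Three questions remain. First, Theorem 1 does not resolve the last stage of evaporation or the period just after $s_*T$. Second, for $\gamma\le1$ the density $\nu^\gamma$ is no longer small compared with $\nu$, so the self-attraction of the halo should change the law. Third, the simulations of [1] were periodic, and on a ring the halo cannot escape. A formal mass balance on a ring of length $L_0$ gives $M=m+\kappa\nu^\gamma L_0m^{1-\gamma}$. This suggests a critical length of order $D^{-\gamma}$ below which the clumpon survives, which we have not proved.
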